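# Brownian motion in a mean time-dependent force field with arbitrary friction: no-go results and exact thresholds for the theory of Lad, Patel, and Pratap

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lad, Patel, and Pratap (LP&P) extended the Glass–Rice theory of liquids by letting the friction coefficient vary as $\beta_0e^{-\alpha t}$, where $\alpha$ is the relaxation rate of a mean harmonic force of frequency $\omega_0$. Lisý and Tóthová showed that this friction contradicts the initial conditions for the velocity autocorrelation function (VAF). Their argument leaves open whether another friction would save the theory. We answer this question for arbitrary $\beta(t)$. First, without using any condition on the initial derivatives, we prove that the underlying Langevin equation has no stationary solution with a decaying VAF if the correlation of the random force with earlier velocities is $o(e^{-\alpha t})$. Second, we examine the equation for the VAF alone. It can yield a genuine VAF with backscattering if and only if $\alpha>0$, whereas LP&P need $\alpha<0$ for dense liquids. With nonnegative friction, it yields no VAF at all when $\alpha/\omega_0$ is below a positive constant, and it can yield a positive VAF if and only if $\alpha\ge2\omega_0/j$, where $j$ is the first zero of the Bessel function $J_0$. For every $\alpha/\omega_0>\ln(3/2)/\sqrt3$ we construct a backscattering VAF with nonnegative friction.

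## I. The theory by Lad, Patel, and Pratap and the objections raised against it

In this section we recall the model and explain what the existing criticism leaves undecided.

LP&P [1], following Glass and Rice (G&R) [2], describe a particle in an equilibrium liquid by the equation

$$m\frac{d\vec v}{dt}=-m\beta(t)\vec v-mK(t)\vec R(t)+\vec A(t),\qquad K(t)=\omega_0^2e^{-\alpha t},\tag{1}$$

where $\vec R(t)=\int_0^t\vec v(t')dt'$ and $\vec A$ is a random force. We write

$$\psi(t)=\frac{\langle\vec v(0)\cdot\vec v(t)\rangle}{\langle v^2\rangle},\qquad y(t)=\int_0^t\psi(t')dt'.$$

The mean square displacement (MSD) obeys $d\langle R^2\rangle/dt=2\langle v^2\rangle y$. The assumption $\langle\vec v(0)\cdot\vec A(t)\rangle=0$ turns Eq. (1) into

$$\psi'=-\beta(t)\psi-\omega_0^2e^{-\alpha t}y,\tag{2}$$

and the VAF is required to satisfy

$$\psi(0)=1,\qquad\psi'(0)=0,\qquad\psi''(0)=-\omega_0^2.\tag{3}$$

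LP&P differentiated Eq. (2), chose $\beta=\beta_0e^{-\alpha t}$, and obtained

$$\psi''+(\alpha+\beta_0e^{-\alpha t})\psi'+\omega_0^2e^{-\alpha t}\psi=0.\tag{4}$$

Their fits of Eq. (4) to simulations gave $\alpha<0$ for the dense Lennard-Jones liquid and for all the liquid metals they studied.

Lisý and Tóthová (L&T) raised two objections. In a Comment [3], contested in the Reply [4], they solved Eq. (4) in confluent hypergeometric functions and argued that for $\alpha>0$ the solution with $\psi'(0)=0$ does not decay. In Ref. [5], the closest work to ours, they observed that Eq. (2) gives $\psi'(0)=-\beta(0)$, so that $\beta_0\neq0$ contradicts (3).

The first objection has exceptions. For $\alpha,\beta_0>0$, put $x_0=\beta_0/\alpha$, $x=x_0e^{-\alpha t}$, and $\kappa=\omega_0^2/\alpha\beta_0$. Equation (4) becomes $x\psi_{xx}-x\psi_x+\kappa\psi=0$, with the particular solution $\phi=x\,{}_1F_1(1-\kappa;2;x)$ [3]. The Wronskian $\psi\phi_x-\psi_x\phi$ is proportional to $e^x$. At $x=x_0$ it equals $\phi_x={}_1F_1(1-\kappa;1;x_0)$. As $x\to0$ it tends to $\psi(t=\infty)$, because the exponents at this singular point are 0 and 1. Hence

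$$\psi(t=\infty)=e^{-x_0}\,{}_1F_1(1-\kappa;1;x_0).\tag{5}$$

This is positive for $\kappa\le1$, as in the example of Ref. [3], but it can vanish. For $\beta_0=\alpha$ and $\omega_0^2=2\alpha^2$, the function $2e^{-\alpha t}-e^{-2\alpha t}$ satisfies Eqs. (3) and (4) and decays.

The second objection is valid, but it concerns only the value $\beta(0)$, and Ref. [5] itself indicates two ways around it. One may use the Langevin equation only at long times, as G&R did. Or one may take a friction that vanishes at the origin, such as $bt^n$ with $n\ge2$. Section II closes the first route, and Section III examines the second for all frictions at once.

## II. Incompatibility of the Langevin equation with stationarity for arbitrary friction

The velocity of a particle in an equilibrium liquid is stationary: $\langle\vec v(s)\cdot\vec v(t)\rangle=\langle v^2\rangle\psi(t-s)$, with $\psi$ even and continuous. In this section we assume Eq. (1), and the differentiability of $\psi$, only at large times. The correlation of the random force with an earlier velocity is then

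$$G(s,t)\equiv\frac{\langle\vec v(s)\cdot\vec A(t)\rangle}{m\langle v^2\rangle}=\psi'(t-s)+\beta(t)\psi(t-s)+K(t)\,[y(t-s)+y(s)].\tag{6}$$

The theory treats $\vec A$ as rapid in comparison with the mean force. A weak form of this assumption is

$$\lim_{t\to\infty}G(s,t)/K(t)=0\quad\text{for every fixed }s\ge0.\tag{7}$$

**Theorem 1.** *Let $\beta(t)$ and $K(t)$ be arbitrary real functions, with $K(t)\ne0$ at large $t$. No stationary velocity with $\psi(t)\to0$ as $t\to\infty$ satisfies both Eq. (1) and condition (7).*

*Proof.* Suppose that (7) holds, and fix three numbers $a_1,a_2,a_3\ge0$. Replacing $(s,t)$ by $(s+a_i,t+a_i)$ in Eq. (6), we find that, as $t\to\infty$,

$$\frac{\psi'(t-s)}{K(t+a_i)}+\frac{\beta(t+a_i)}{K(t+a_i)}\psi(t-s)+y(t-s)+y(s+a_i)\to0.$$

For each $t$, choose a unit vector $n(t)\in\mathbb R^3$ orthogonal to the two vectors with components $1/K(t+a_i)$ and $\beta(t+a_i)/K(t+a_i)$. It does not depend on $s$, and

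$$\sum_i n_i(t)\,[y(t-s)+y(s+a_i)]\to0.$$

Subtract the same relation at $s=0$, and note that $y(t)-y(t-s)\to0$ because $\psi\to0$. Along some sequence of times tending to infinity, $n(t)$ converges to a unit vector $n$. Therefore $\sum_in_i[y(s+a_i)-y(a_i)]=0$ for all $s\ge0$, and differentiation gives

$$\sum_in_i\,\psi(s+a_i)=0,\qquad s\ge0.\tag{8}$$

Thus any three forward shifts of $\psi$ are linearly dependent on $[0,\infty)$, so all the shifts span a space $V$ of dimension at most two.

We now use the classical argument for translation-invariant spaces (cf. Ref. [6]). The shifts act on $V$ as a continuous matrix semigroup $e^{aB}$. Every function in $V$ tends to zero, so the eigenvalues $\mu_l$ of $B$ have negative real parts. Since $\psi(a)=(e^{aB}\psi)(0)$,

$$y(s)=y(\infty)+\sum_l q_l(s)e^{\mu_ls},\qquad\operatorname{Re}\mu_l<0.\tag{9}$$

The polynomials $q_l$ have degree at most one. They are not all zero, because $y'(0)=1$.

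Let $U$ be the space of functions on $0\le s\le1$ spanned by $1$, $e^{-\mu_ls}$, and $se^{-\mu_ls}$. By Eqs. (6) and (9), the function $s\mapsto G(s,t)/K(t)-y(s)$ belongs to $U$ for every large $t$. A finite-dimensional space of functions is closed under pointwise limits, so (7) implies $y\in U$. But all exponents in $U$ have nonnegative real parts, while $y$ contains an exponent with negative real part. This contradicts the linear independence of exponential polynomials. ∎

The theorem can be expressed in terms of the noise itself. Suppose that Eq. (1) holds from $t=0$, with locally integrable $\beta$ and $\langle\vec v(0)\cdot\vec A(t)\rangle=0$. Then $\vec v(s)$ is a multiple of $\vec v(0)$ plus an integral of $\vec A(u)$ over $0\le u\le s$ with a bounded kernel. Hence

$$|G(s,t)|\le C(s)\sup_{0\le u\le s}|\langle\vec A(u)\cdot\vec A(t)\rangle|.$$

For $K=\omega_0^2e^{-\alpha t}$, Theorem 1 therefore excludes white noise of any time-dependent intensity. For $\alpha>0$ it excludes exponentially correlated noise with correlation time below $1/\alpha$. For $\alpha\le0$ it excludes every noise for which the above supremum tends to zero for each $s$, however slowly. Constant $\beta$ is included, so these conclusions apply to the original G&R equation too.

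Both hypotheses are needed. For $K=0$, the ordinary Langevin equation has a stationary solution with $G=0$ for $t>s$. Also, the limit in (7) cannot be weakened to boundedness of $G/K$ for each $s$. The solution (15) below, with $\alpha=\alpha_c$ and $\beta=0$, has this property and even satisfies $G(0,t)=0$.

## III. Solutions of the equation for the VAF with arbitrary friction

One may abandon the rapidity of the random force and keep only its orthogonality to $\vec v(0)$, that is, Eq. (2). We now determine what this weaker theory can describe.

We call $\psi$ *admissible* if it satisfies (3), tends to zero at long times, and has a positive definite even extension. The last property characterizes autocorrelation functions of stationary processes. By Bochner's theorem it means that the spectrum is nonnegative (see, e.g., Ref. [7]). A *friction* is any real function $\beta$ that is locally integrable on $(0,\infty)$, and Eq. (2) is required almost everywhere.

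Any admissible VAF without zeros solves Eq. (2) if the sign of $\beta$ is unrestricted, since the equation can be read as a definition of $\beta$. The same device is familiar from time-local descriptions of Brownian motion [8]. Restrictions appear when the VAF has a zero (backscattering), or when the friction is required to oppose the motion. Let $j=2.4048\ldots$ be the first zero of $J_0$, and put

$$\alpha_c=2\omega_0/j\approx0.832\,\omega_0 .$$

**Theorem 2.**

*(a) Some friction gives an admissible solution of Eq. (2) with a zero if and only if $\alpha>0$.*

*(b) For any $\alpha$ and any friction, an admissible solution with nondecreasing MSD has at most one zero on $t>0$.*

*(c) Some friction $\beta\ge0$ gives an admissible solution without zeros if and only if $\alpha\ge\alpha_c$. At $\alpha=\alpha_c$ this solution is unique and $\beta=0$.*

*(d) There is an absolute constant $\varepsilon>0$ such that, for $\alpha<\varepsilon\omega_0$, no friction $\beta\ge0$ gives any admissible solution. Among solutions with nondecreasing MSD, one can take $\varepsilon=\pi^{-1}(3/4)^{1/4}\ln(4/3)\approx0.085$.*

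*(e) For every $\alpha/\omega_0>\ln(3/2)/\sqrt3\approx0.234$, a smooth friction $\beta\ge0$ gives an admissible solution with one zero, increasing MSD, and a finite positive diffusion coefficient.*

A rescaling of time shows that only the ratio $\alpha/\omega_0$ matters. In Subsections A–C we set $\omega_0=1$.

### A. Restrictions that hold for a friction of either sign

An admissible VAF has the representation

$$\psi(t)=\mathbb E\cos\Omega t,\qquad\mathbb E\,\Omega^2=1,\tag{10}$$

where $\mathbb E$ is the average over its normalized spectrum on $\Omega\ge0$. The second moment is finite by Fatou's lemma and is then fixed by (3). In particular, $\psi$ is twice continuously differentiable. Moreover, $|\psi(t)|<1$ for $t>0$. Otherwise $\Omega t$ would be a multiple of $\pi$ throughout the spectrum, and $\psi(2nt)=1$ for all integers $n$.

The Cauchy–Schwarz inequality gives

$$\psi'(t)^2\le\mathbb E\sin^2\Omega t=\tfrac12[1-\psi(2t)]\le1-\psi(t)^2.\tag{11}$$

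The slope of $\arccos\psi$ is thus at most 1, so $\psi(t)\ge\cos t$ on $[0,\pi/2]$. This is the well-known bound of Mandelstam–Tamm type [9]. If $\psi$ has a first zero $t_1$, it follows that $t_1\ge\pi/2$ and $y(t_1)\ge1$. Related bounds on the Green–Kubo integral up to the first zero appear in Ref. [10].

The friction drops out of Eq. (2) at every zero $t_n$ of $\psi$:

$$-\psi'(t_n)=e^{-\alpha t_n}y(t_n)\ne0.\tag{12}$$

Indeed, the continuous function $\psi'+e^{-\alpha t}y$ is bounded in modulus by $|\beta(t)|\,|t-t_n|$ almost everywhere. If it did not vanish at $t_n$, then $\beta$ would not be integrable there. If $y(t_n)$ were zero, uniqueness for the linear equation $y''+\beta y'+e^{-\alpha t}y=0$ would give $y\equiv0$.

At the first zero, Eqs. (11) and (12) and the bound $y(t_1)\ge1$ yield

$$e^{-2\alpha t_1}\le\tfrac12[1-\psi(2t_1)]<1.\tag{13}$$

Hence $\alpha>0$, which is the necessity in (a).

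By Eq. (12), all zeros are simple. At a second zero we would have $\psi'(t_2)>0$ and therefore $y(t_2)<0$, so the MSD would be decreasing there. This proves (b).

### B. The exact threshold for a VAF without zeros

Let $r=e^{-\alpha_ct/2}=e^{-t/j}$, and define

$$z(t)=\frac{J_0(jr)}{J_1(j)},\tag{14}$$

$$\psi_c(t)=z'(t)=\frac{rJ_1(jr)}{J_1(j)}.\tag{15}$$

Then $z''=-e^{-\alpha_ct}z$, $z(0)=0$, and $z'(0)=1$. Both $z$ and $z'$ are positive for $t>0$, and $z'$ decays exponentially.

*Necessity.* Suppose that $\psi>0$, $\beta\ge0$, and $\alpha\le\alpha_c$. As in Sturm's comparison theorem, consider $w=\psi z-yz'$. It satisfies $w(0)=0$ and

$$w'=-\beta\psi z-(e^{-\alpha t}-e^{-\alpha_ct})\,yz\le0.$$

On the other hand, $w\ge-tz'(t)$, which tends to zero. Hence $w\equiv0$. This forces $\alpha=\alpha_c$, $\beta=0$ almost everywhere, and $\psi=\psi_c$.

*Sufficiency.* For every $\alpha\ge\alpha_c$, the function $\psi_c$ satisfies (3) and solves Eq. (2) with

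$$\beta(t)=(e^{-\alpha_ct}-e^{-\alpha t})\,\frac{J_0(jr)}{rJ_1(jr)}\ge0.\tag{16}$$

For $\alpha>\alpha_c$, this friction starts as $(\alpha-\alpha_c)t^2$ and tends to the constant $\alpha_c$.

It remains to show that the spectrum of $\psi_c$ is nonnegative. The multiplication theorem for Bessel functions [11] (Chap. 9) gives

$$J_0(jr)=\sum_{n\ge1}\frac{b_n}{n!}(1-r^2)^n,\qquad b_n=(j/2)^nJ_n(j).$$

Put $\lambda=j^2/4=1.445\ldots$ The recurrence for $J_n$ gives $b_2=b_1$ and $b_3=(2-\lambda)b_1$. The tabulated value $J_1(j)=0.5191\ldots$ gives $b_1=0.624\ldots$ The bound $|J_n(j)|\le(j/2)^n/n!$ gives $|b_n|\le\lambda^n/n!$.

We substitute $r^2=e^{-u}$ with $u=\alpha_ct$, differentiate, and take the cosine transform term by term. Up to a positive factor, the spectrum in the frequency $\omega$ conjugate to $u$ is

$$S(\omega)=\operatorname{Re}\sum_{n\ge1}\frac{b_n}{(1+i\omega)(2+i\omega)\cdots(n+i\omega)}.$$

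Multiply this by $P=(1+\omega^2)(4+\omega^2)$. The first two terms together give $6b_1$. The third gives $6b_3(1-\omega^2)/(9+\omega^2)\ge-6b_3$. For $n\ge4$, the modulus of the denominator is at least $P\,n!/24$. Consequently,

$$P\,S(\omega)\ge6(\lambda-1)b_1-24\sum_{n\ge4}\frac{\lambda^n}{(n!)^2}>1.6-0.2>0.\tag{17}$$

In the last estimate, the first subtracted term is below $0.185$ and the ratio of successive terms is below $0.06$. This proves (c).

### C. Nonexistence for nonnegative friction and small or negative $\alpha$

Let $\beta\ge0$. For $\alpha\le0$, Subsection A excludes a VAF with a zero and Subsection B excludes one without zeros. We may therefore assume $\alpha>0$.

*Nondecreasing MSD.* Put $\nu=(3/4)^{1/4}$ and $L=\pi/2\nu$, and suppose that $\alpha<(\nu/\pi)\ln(4/3)$. Then $e^{-\alpha t}>\nu^2$ on $[0,L]$. If $\psi$ were positive on this whole interval, we would have

$$\frac{d}{dt}(\psi\sin\nu t-\nu y\cos\nu t)=(\psi'+\nu^2y)\sin\nu t\le0,$$

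and thus $\psi(L)\le0$. So there is a first zero $t_1\le L$, and $e^{-2\alpha t_1}>3/4$.

By (b), $\psi<0$ for all $t>t_1$. We exploit this sign through a lattice sum, as is done in linear programming bounds for packings [12]. Positive definiteness, applied to $N$ instants spaced by $2t_1$, gives

$$0\le N+2\sum_{n=1}^{N-1}(N-n)\psi(2nt_1)\le N+2(N-1)\psi(2t_1).$$

Letting $N\to\infty$, we get $\psi(2t_1)\ge-1/2$. Equation (13) then yields $e^{-2\alpha t_1}\le3/4$, a contradiction.

*Arbitrary MSD.* Here we show that the conditions (12) at two zeros are incompatible for small $\alpha$. All constants implied by $O(\cdot)$ are absolute, independent of $\beta$ and $\psi$. By Eq. (10),

$$h(t)\equiv y''+y=\mathbb E\left[(\Omega^2-1)\left(\sin t-\frac{\sin\Omega t}{\Omega}\right)\right].\tag{18}$$

In particular,

$$h(\pi/2)=\mathbb E\,W,\qquad W=(\Omega^2-1)\left[1-\frac{\sin(\pi\Omega/2)}{\Omega}\right].$$

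The function $\sin(\pi\Omega/2)/\Omega$ is at most $1/\Omega$. On $[0,1]$ it is concave, with end values $\pi/2$ and 1. It follows that

$$W\ge\tfrac12|\Omega^2-1|\min(|\Omega-1|,1).$$

Since $|\cos t-\cos\Omega t|\le\min(t|\Omega-1|,2)$, differentiation of Eq. (18) gives

$$|h'(t)|\le10\,h(\pi/2),\qquad0\le t\le5.$$

By Eq. (2), $h=-\beta\psi+(1-e^{-\alpha t})y$. On $[0,\pi/2]$ we have $\psi\ge0$ and $y\le t$, so $h(\pi/2)\le\pi^2\alpha/4$. As $h(0)=0$, both $h$ and $h'$ are $O(\alpha)$ on $[0,5]$. From

$$y(t)=\sin t+\int_0^t\sin(t-u)\,h(u)\,du$$

we obtain $y=\sin t+O(\alpha)$ and $\psi=\cos t+O(\alpha)$ on that interval.

For small $\alpha$, therefore, $\psi$ has zeros within $O(\alpha)$ of $\pi/2$ and of $3\pi/2$. At these zeros Eq. (12) gives $h=(1-e^{-\alpha t})y$. Using $h'=O(\alpha)$, we find

$$h(\pi/2)=\tfrac{\pi}{2}\alpha+O(\alpha^2),\qquad-h(3\pi/2)=\tfrac{3\pi}{2}\alpha+O(\alpha^2).\tag{19}$$

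On the other hand, Eq. (18) gives

$$-h(3\pi/2)=\mathbb E[\rho W],\qquad\rho(\Omega)=\frac{\Omega+\sin(3\pi\Omega/2)}{\Omega-\sin(\pi\Omega/2)}.$$

Since $W\ge0$, this contradicts (19) for all sufficiently small $\alpha$, provided that $\sup\rho<3$.

The function $\rho$ extends continuously to $[0,\infty]$, with $\rho(0)<0$ and $\rho(1)=\rho(\infty)=1$. It thus suffices to check that $\rho<3$ at every other point. With $\sigma=\sin(\pi\Omega/2)$,

$$3-\rho=\frac{2(\Omega-3\sigma+2\sigma^3)}{\Omega-\sigma}.$$

For $0<\Omega<1$ we have $\Omega<\sigma<1$, and both numerator and denominator are negative. For $\Omega>\sqrt2$ both are positive, since $3\sigma-2\sigma^3\le\sqrt2$. For $1<\Omega\le\sqrt2$, put $\theta=\pi(\Omega-1)/2$, so that $\sigma=\cos\theta$. The Taylor bounds for the cosine give

$$3\sigma-2\sigma^3-1=(1-\cos\theta)(\cos2\theta+2\cos\theta)\le\tfrac32\theta^2\left(1-\tfrac12\theta^2\right)^2.$$

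The maximum of $\theta(1-\theta^2/2)^2$ on $[0,1]$ is $\tfrac{16}{25}\sqrt{2/5}<0.405$. The right-hand side is therefore below $0.61\,\theta<2\theta/\pi=\Omega-1$. So numerator and denominator are again positive, and (d) is proved.

### D. Explicit solutions with backscattering

We now restore $\omega_0$. Take a smooth, positive definite, decaying $\psi$ with $\psi(0)=1$ and a single simple zero $t_1>0$. Define

$$\omega_0^2=-\psi''(0),\qquad Q=-\frac{\psi'}{\omega_0^2y},\qquad\alpha=-\frac{\ln Q(t_1)}{t_1},\qquad\beta=\omega_0^2\,y\,\frac{Q-e^{-\alpha t}}{\psi}.\tag{20}$$

Then Eqs. (2) and (3) hold. The friction is smooth, because its numerator vanishes at $t_1$.

To prove (e), take

$$\psi(t)=(1-ct^2)e^{-t^2/2},\qquad0<c\le1.\tag{21}$$

Its spectrum is proportional to $(1-c+c\omega^2)e^{-\omega^2/2}\ge0$. Here $\omega_0^2=1+2c$, $t_1=c^{-1/2}$, and

$$y=te^{-t^2/2}H(t),\qquad H(t)=c+(1-c)\int_0^1e^{t^2(1-u^2)/2}du,\qquad Q=\frac{1-ct^2/(1+2c)}{H(t)}.$$

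The function $H$ is log-convex, being a positive mixture of log-convex functions. Hence $\ln Q+\alpha t$ is concave on the interval where $Q>0$, and it vanishes at $0$ and $t_1$. It follows that $Q\ge e^{-\alpha t}$ for $t\le t_1$ and $Q\le e^{-\alpha t}$ for $t\ge t_1$, the latter being trivial where $Q\le0$. Thus $Q-e^{-\alpha t}$ has the sign of $\psi$, and $\beta\ge0$.

The MSD increases because $y>0$. The diffusion coefficient is proportional to $y(\infty)=(1-c)\sqrt{\pi/2}$, which is positive for $c<1$.

The ratio $\alpha/\omega_0$ is continuous in $c$. At $c=1$ we have $Q(t_1)=2/3$, so the ratio equals $\ln(3/2)/\sqrt3$. As $c\to0$ it diverges, because $H(t_1)\ge\tfrac12(1-c)e^{3t_1^2/8}$. Every value above $\ln(3/2)/\sqrt3$ is therefore attained with $c<1$. This proves (e).

To finish (a), we need the smaller positive values of $\alpha/\omega_0$, with no condition on the sign of $\beta$. Take

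$$\psi(t)=\frac{1-ct^2}{(1+t^2)^2},\qquad0<c\le1.\tag{22}$$

Its spectrum is proportional to $[1-c+(1+c)|\omega|]e^{-|\omega|}\ge0$. Now

$$\omega_0^2=4+2c,\qquad t_1=c^{-1/2},\qquad-\psi'(t_1)=\frac{2c^{5/2}}{(1+c)^2},\qquad\frac1{\omega_0}\le y(t_1)\le\frac\pi4 .$$

By Eq. (20), $\alpha=O(\sqrt c\,\ln(1/c))$, which tends to zero with $c$. At $c=1$ we have $y(t_1)=1/2$ and $\alpha/\omega_0=\ln6/\sqrt6>0.7$. By continuity, the families (21) and (22) together cover every $\alpha/\omega_0>0$. This completes the proof of Theorem 2. ∎

The condition on $\psi''(0)$, whose restoration was the purpose of Ref. [1], is essential here. For example, $\psi=(1-t^2)e^{-t^2/2}$ solves Eq. (2) with $\alpha=0$, $\beta=t$, and $\omega_0^2=2$, but it has $\psi''(0)=-3$.

## IV. Conclusion

L&T showed that the LP&P theory fails because its friction is nonzero at $t=0$. We have shown that no other friction can repair it. As a Langevin equation with a rapid random force, Eq. (1) cannot describe a stationary velocity with a decaying VAF, whatever $\beta(t)$ and $\alpha$ may be. This remains true if the equation is used only at long times. The cause is the mean force, which is tied to the position of the particle at one chosen instant.

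If only Eq. (2) and the conditions (3) are kept, the regime $\alpha<0$ proposed for dense liquids is still lost. In this regime, backscattering is impossible for any friction, and a nonnegative friction gives no admissible VAF at all. The frictions $bt^n$ with $b\ge0$ are included. A VAF that crosses zero twice while the MSD keeps growing is impossible for every $\alpha$. Equation (4) may still serve as a fitting formula, but its fits do not measure the friction in Eq. (1).

For sufficiently fast relaxation, Eq. (2) does have consistent solutions with nonnegative friction, given by Eqs. (15), (16) and (20), (21). By Theorem 1, their random force necessarily retains memory on the time scale $1/\alpha$. Two thresholds are exact: $\alpha>0$ for backscattering with a friction of either sign, and $\alpha\ge2\omega_0/j$ for a positive VAF with nonnegative friction. We have not found the exact infimum of $\alpha/\omega_0$ for backscattering with nonnegative friction. It is strictly positive, and for a nondecreasing MSD it lies between $0.085$ and $0.235$.
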